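\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Ncal}{{\mathcal N}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\limone}{{\lim}^1}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

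\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{definition}[subsubsection]{Definition}

\title[Localizing subcategories of spectra]{Compact generation and dualizability of \linebreak localizing subcategories of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a localizing subcategory of spectra is compactly generated, as an abstract $\infty$-category, if and only if it is generated by the images of finite spectra under a smashing localization. We determine in the same terms which Bousfield localizations of spectra are compactly generated. The proof goes through dualizability: dualizable localizing subcategories correspond bijectively to dualizable localizations, both are cut out by homology theories, and their chromatic supports are convex. It follows that the harmonic, $MU$-local and $H\FF_p$-local $\infty$-categories are not dualizable.
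\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

A basic fact of chromatic homotopy theory is that the $\infty$-category of $K(n)$-local spectra is compactly generated, even though for $n \geq 1$ its unit is not compact \cite{HoveyStrickland}. The same is true of the localization at $K(m) \oplus \dots \oplus K(n)$ \cite{Heard}. Each of these $\infty$-categories is also equivalent to a localizing subcategory of the $\infty$-category $\Sp$ of spectra. That subcategory is compactly generated in its own right, although it contains no nonzero finite spectrum.

Other homology theories behave very differently. Hovey and Strickland showed in \cite[appendix~B]{HoveyStrickland} that many localizations, among them the harmonic and the $H\FF_p$-local $\infty$-categories, have no nonzero compact objects at all (see also \cite{Wolcott}). This leaves the problem of deciding which localizations of $\Sp$, and which localizing subcategories, are compactly generated. One may also ask which are dualizable for Lurie's tensor product. This weaker property is the one needed to define Efimov's continuous K-theory \cite{Efimov}, and it is not ruled out by a lack of compact objects.

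For the derived $\infty$-category of a commutative Noetherian ring $A$ the problem was solved by Efimov. Here the localizing subcategories correspond to the subsets of $\operatorname{Spec}(A)$ \cite{NeemanChromatic}, and by \cite[theorem~6.10]{Efimov}\footnote{Theorem 3.10 in earlier versions of that paper.} compact generation and dualizability are both equivalent to the convexity of the subset. Zou \cite{Zou} extended the classification of dualizable ideals to cohomologically stratified tensor $\infty$-categories. Both results start from a classification of all localizing ideals by their supports. For spectra the supports do not determine localizing subcategories, and no classification is available to start from.

The first aim of this paper is to solve the compact generation problem for spectra.

\begin{theorem}\label{theorem main}
A localizing subcategory of $\Sp$ is compactly generated if and only if it is generated by a family of spectra $LF_\alpha$, where $L$ is a smashing localization and the $F_\alpha$ are finite spectra.
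\end{theorem}

\begin{theorem}\label{theorem main localizations}
A Bousfield localization of $\Sp$ is compactly generated if and only if it is the localization at a spectrum $\bigoplus_\alpha LF_\alpha$, where $L$ is a smashing localization and the $F_\alpha$ are finite spectra.
\end{theorem}

In theorem \ref{theorem main localizations} the localization is not assumed to come from a homology theory. That the listed examples are compactly generated is well known (compare \cite[section~3.3]{HPS}); what is new is that there are no others. For $p$-local spectra the thick subcategory theorem \cite{HopkinsSmith} allows one to replace the family $F_\alpha$ by a single finite spectrum. Every smashing localization is itself an example, so smashing localizations necessarily enter the answer as parameters.

We also identify the spectra which can occur as compact objects, with no assumption of compact generation:

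\begin{theorem}\label{theorem main objects}
For a spectrum $X$ the following conditions are equivalent:
\begin{enumerate}[\normalfont \indent (1)]
\item $X$ is a compact object of some localizing subcategory of $\Sp$.
\item $X$ is a compact object of some Bousfield localization of $\Sp$.
\item $X$ is a retract of $LF$, for a smashing localization $L$ and a finite spectrum $F$.
\end{enumerate}
\end{theorem}

These theorems are deduced from a structural result which only requires dualizability. Write $\Sp_E$ for the $\infty$-category of $E$-local spectra, $L_E$ for the localization functor, and $\langle E \rangle$ for the Bousfield class of $E$.

\begin{theorem}\label{theorem main unit}
Let $\Lcal$ be a dualizable localizing subcategory of $\Sp$. Then there is an object $e$ of $\Lcal$ such that $e \otimes X \simeq X$ naturally for $X$ in $\Lcal$. Moreover:
\begin{enumerate}[\normalfont \indent (1)]
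\item The functor $L_e$ restricts to an equivalence $\Lcal \rightarrow \Sp_e$.
\item $\Lcal$ consists of the spectra $X$ with $\langle X \rangle \leq \langle e \rangle$, and is the class of acyclic spectra of a homology theory.
\item The assignment $\Lcal \mapsto \Sp_e$ is a bijection from the dualizable localizing subcategories of $\Sp$ to the dualizable Bousfield localizations of $\Sp$.
\end{enumerate}
\end{theorem}

Hovey and Palmieri conjectured that every localizing subcategory of spectra is the class of acyclics of a homology theory \cite[conjecture~9.1]{HoveyPalmieri}; see \cite{BCHSZ} for a recent discussion. Part (2) proves their statement for the dualizable ones.

The difficulty in theorem \ref{theorem main unit} is that finiteness inside $\Lcal$ has no evident relation to finiteness inside $\Sp$. We relate the two in two steps. First we show that the $\omega_1$-compact objects of $\Lcal$ are countable spectra. This rests on the fact that phantom maps of spectra compose to zero, and on a counting argument which plays the two factors of a smash product against each other. Then we show that, when tested against objects of $\Lcal$, a presentation of such an object by compact morphisms cannot be told apart from a presentation by finite spectra. Both steps use a version of Emmanouil's $\limone$ criterion for the Mittag-Leffler condition \cite{Emmanouil}. The pattern of reducing first to countable and then to finite data comes from the proof that tilting modules are of finite type \cite{BazzoniHerbera, BazzoniStovicek}.

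Once $e$ is available, it is the fiber of a map of $E_\infty$-rings $L_e\SS \rightarrow \Rbar$. The target plays the role of a Tate construction; for the relation between Tate constructions and convexity in tensor triangular geometry compare \cite{BalmerSanders, Zou}. Applying Hahn's theorem on the Morava K-theory of $E_\infty$-rings \cite{Hahn} to both rings, we obtain the analogue of Efimov's convexity condition:

\begin{theorem}\label{theorem main convex}
Let $p$ be a prime and let $E$ be a spectrum for which $\Sp_E$ is dualizable. Then the set of heights $0 \leq n \leq \infty$ such that $K(p,n) \otimes E \neq 0$ is either empty or an interval $[m,n]$ with $m \leq n \leq \infty$ and $m < \infty$.
\end{theorem}

For two large classes of spectra this leads to an explicit criterion for dualizability.

\begin{theorem}\label{theorem main dualizable}
Let $E$ be a spectrum.
\begin{enumerate}[\normalfont \indent (a)]
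\item Suppose that $E$ is a direct sum of ring spectra. Then $\Sp_E$ is dualizable if and only if it is compactly generated.
\item Suppose that $E$ is $p$-local and that some nonzero finite $p$-local spectrum is $E$-local. Then $\Sp_E$ is dualizable if and only if $E$ is Bousfield equivalent to the fiber of $\SS_{(p)} \rightarrow L\SS_{(p)}$ for a smashing localization $L$.
\end{enumerate}
\end{theorem}

In particular, the lack of compact objects in the standard examples reflects a failure of dualizability. We show in corollary \ref{corollary not dualizable} that $\Sp_E$ is not dualizable when $E$ is $H\FF_p$, $H\ZZ$, $ku$, $MU$, $BP$, the sum of all Morava K-theories at $p$, or the Brown--Comenetz dual of the sphere. For localizations at sums of Morava K-theories at $p$, the only dualizable cases are the finite intervals with which we began (corollary \ref{corollary morava}).

In contrast with the Noetherian case, dualizability does not always imply compact generation: the failure of the telescope conjecture \cite{BHLS} provides counterexamples (example \ref{example telescope}). For arbitrary $E$ we give a necessary and sufficient condition for dualizability in terms of products (proposition \ref{proposition products}), but we do not obtain an explicit list. We do not know whether every dualizable localizing subcategory is the intersection of the kernel of one smashing localization with the image of another.


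\subsection{Conventions and notation}

From now on, categories are $\infty$-categories. A functor is continuous if it preserves small colimits. A presentable stable category $\Lcal$ is dualizable if and only if it is a retract, by continuous functors, of a compactly generated stable category \cite[proposition~D.7.3.1]{SAG}. Its dual $\Lcal^\vee$ is then the category $\Fun^{\mathrm L}(\Lcal, \Sp)$ of continuous functors to $\Sp$, and $\Fun^{\mathrm L}(\Lcal, \Dcal) = \Lcal^\vee \otimes \Dcal$ for every presentable stable $\Dcal$. We write $\Lcal^{\omega_1}$ for the subcategory of $\omega_1$-compact objects.

We write $\SS$ for the sphere spectrum, $\otimes$ for the smash product, $\Hom(X,Y)$ for the mapping spectrum, $[X,Y]$ for its $\pi_0$, and $DF$ for the dual of a finite spectrum $F$. A ring spectrum is an associative unital algebra in the homotopy category. A spectrum $T$ is $E$-acyclic if $E \otimes T = 0$, and $\langle X \rangle \leq \langle E \rangle$ means that every $E$-acyclic spectrum is $X$-acyclic. A finite spectrum is $p$-torsion if it is killed by a power of $p$.

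A localizing subcategory of $\Sp$ is a full stable subcategory closed under colimits. It is automatically closed under tensoring with arbitrary spectra. We write $\Loc(X)$ for the one generated by $X$. Compactness, compact generation and dualizability always refer to the subcategory as an abstract category, and the last two include presentability.

A Bousfield localization of $\Sp$ is a presentable stable full subcategory whose inclusion has a left adjoint. It is the right orthogonal of the kernel of that left adjoint. A smashing localization is a functor $B \otimes -$, where $B$ is equipped with a map $\SS \rightarrow B$ whose fiber is $B$-acyclic. Its image is both a Bousfield localization and a localizing subcategory. Writing an object of the image as a filtered colimit of finite spectra and tensoring with $B$, one sees that the compact objects of the image are the retracts of the $B \otimes F$ with $F$ finite.

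A spectrum is countable if its homotopy groups are countable. This is the same as being $\omega_1$-compact in $\Sp$, or being the colimit of a sequence of finite spectra. Up to isomorphism there are only countably many maps between finite spectra. If the $F_k$ are finite, then any map $\colim F_k \rightarrow \colim X_k$ of sequential colimits is induced by a map of sequences, once $(X_k)$ is replaced by a subsequence.


\section{Finiteness in dualizable localizing subcategories}\label{section finiteness}

In this section $\Lcal$ denotes a dualizable localizing subcategory of $\Sp$. We compare the finiteness conditions internal to $\Lcal$ with those of the ambient category of spectra. No chromatic input is needed for this.

In \ref{subsection background} we recall what we need about compact morphisms and phantom maps, and prove a lemma on towers of abelian groups. In \ref{subsection countability} we show that the $\omega_1$-compact objects of $\Lcal$ are countable (theorem \ref{theorem countable}). In \ref{subsection comparison} we use this to compare their two kinds of presentations (proposition \ref{proposition comparison}).


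\subsection{Compact morphisms and phantom maps}\label{subsection background}

The following form of the notion of compact morphism is the most convenient for us.

\begin{definition}
A morphism $f: X \rightarrow X'$ of $\Lcal$ is compact if the transformation $f^*: \Hom(X', -) \rightarrow \Hom(X, -)$ of functors $\Lcal \rightarrow \Sp$ factors through a continuous functor.
\end{definition}

\begin{remark}\label{remark compact}
Any composite involving a compact morphism is compact. If $f: X \rightarrow X'$ is compact and $g: X' \rightarrow \colim Y_\alpha$ is a map to a filtered colimit of objects of $\Lcal$, then $gf$ factors through some $Y_\alpha$.
\end{remark}

\begin{proposition}\label{proposition presentation}
The category $\Lcal$ is $\omega_1$-compactly generated, and every object of $\Lcal^{\omega_1}$ is the colimit of a sequence of compact morphisms between objects of $\Lcal^{\omega_1}$.
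\end{proposition}
\begin{proof}
This is standard, and we recall how it follows from the basic structure theorem for dualizable categories \cite{Efimov, Ramzi}. That theorem says that $\Lcal$ is $\omega_1$-compactly generated, and that the colimit functor $\rho: \Ind(\Lcal^{\omega_1}) \rightarrow \Lcal$ has a fully faithful left adjoint $\iota$. Let $y$ denote the embedding $\Lcal^{\omega_1} \rightarrow \Ind(\Lcal^{\omega_1})$.

Let $X$ be $\omega_1$-compact. Since $\rho$ is continuous, $\iota X$ is $\omega_1$-compact, so it is the colimit of a sequence $yX_n$. Then $X = \colim X_n$, and the counits $\iota X_m \rightarrow yX_m$ induce an isomorphism on colimits. As $yX_n$ is compact, the transition map $yX_n \rightarrow yX_m$ factors through $\iota X_m$ for $m$ large. For such $m$ the map $\Hom(X_m, Y) \rightarrow \Hom(X_n, Y)$ factors naturally through $\Hom(yX_n, \iota Y)$, which is continuous in $Y$. It remains to pass to a subsequence.
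\end{proof}

\begin{definition}
A map of spectra $X \rightarrow Y$ is phantom if $[F, X] \rightarrow [F,Y]$ is zero for every finite $F$. A map $Z \rightarrow X$ is pure if $[F, Z] \rightarrow [F, X]$ is injective for every finite $F$. In that case we call its cofiber a pure quotient of $X$.
\end{definition}

\begin{remark}\label{remark pure}
Let $Z \rightarrow X$ be pure, with cofiber $T$. Then $\Sigma^{-1}T \rightarrow Z$ is phantom, and for every spectrum $W$ the sequence
\[
0 \rightarrow \pi_*(W \otimes Z) \rightarrow \pi_*(W \otimes X) \rightarrow \pi_*(W \otimes T) \rightarrow 0
\]
is exact. For finite $W$ this holds by duality, and the general case follows by passing to filtered colimits.
\end{remark}

\begin{theorem}[\cite{ChristensenStrickland}, \cite{NeemanBrownAdams}]\label{theorem phantom}
The composite of two phantom maps of spectra is zero.
\end{theorem}

\begin{lemma}\label{lemma pure}
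Let $X$ be a spectrum.
\begin{enumerate}[\normalfont \indent (1)]
\item Every map from a countable spectrum to $X$ factors through a pure map $Z \rightarrow X$ with $Z$ countable.
\item If $Z \rightarrow X$ is pure, then every phantom map out of $Z$ extends to $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), start with $Z_0 \rightarrow X$. Obtain $Z_{k+1} \rightarrow X$ from $Z_k \rightarrow X$ by coning off the countably many maps from finite spectra to $Z_k$ that vanish in $X$, and set $Z = \colim Z_k$. For (2), the obstruction to extending is the composite with $\Sigma^{-1}(X/Z) \rightarrow Z$, which vanishes by theorem \ref{theorem phantom}.
\end{proof}

The next lemma is a relative form of the main result of \cite{Emmanouil}. For a tower of abelian groups $A = (A_0 \leftarrow A_1 \leftarrow \cdots)$ we write $A^{(n)}$ for the tower $\bigoplus_{j \geq n} A$, regarded as a quotient of $A^{(0)}$.

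\begin{lemma}\label{lemma towers}
Let $\varphi: A' \rightarrow A$ be a morphism of towers of abelian groups. Suppose that each element of $\limone A'^{(0)}$ maps to zero in $\limone A^{(n)}$ for some $n$. Then for every $k$ there is an $l \geq k$ such that the image of $A'_l \rightarrow A_k$ is contained in the image of $A_m \rightarrow A_k$ for all $m \geq k$.
\end{lemma}
\begin{proof}
Discarding finitely many terms does not change $\limone$, so we may take $k = 0$. Suppose that the conclusion fails. For each $l$ choose $b_l \in A'_l$ whose image $c_l \in A_0$ fails to lift to some $A_m$. Let $\beta_l \in A'^{(0)}_l$ have $b_l$ as its $l$-th coordinate and zero elsewhere.

Write $\tau$ for the transition maps. Applying the hypothesis to the class of $(\beta_l)_l$, we find $n$ and elements $a_l \in A^{(n)}_l$ such that
\[
\varphi(\beta_l) = a_l - \tau(a_{l+1}) \quad \text{in } A_l^{(n)}
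\]
for all $l$. Choose $j \geq n$ such that the $j$-th coordinate of $a_0$ vanishes, and let $m > j$. Push the equations for $l < m$ down to $A_0^{(n)}$, add them, and take $j$-th coordinates. The result says that $c_j$ is the image of the $j$-th coordinate of $-a_m$. Thus $c_j$ lifts to every $A_m$, a contradiction.
\end{proof}


\subsection{Countability}\label{subsection countability}

Our first comparison result is the following:

\begin{theorem}\label{theorem countable}
Every object of $\Lcal^{\omega_1}$ is a countable spectrum.
\end{theorem}

To prove it we replace maps from finite spectra to objects of $\Lcal$ by maps between finite spectra, of which there are only countably many.

\begin{definition}
Let $t: F \rightarrow F'$ be a map of finite spectra and let $s: F \rightarrow Y$ be a map to an object of $\Lcal$. We say that $t$ is dominated by $s$ if, for every pure quotient $T$ of an object of $\Lcal$, we have
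\[
\ker \pi_*(s \otimes T) \subseteq \ker \pi_*(t \otimes T)
\]
as subgroups of $\pi_*(F \otimes T)$. We say that $t$ is dominated if such an $s$ exists.
\end{definition}

\begin{lemma}\label{lemma dominated}
Every map from a finite spectrum $F$ to an object of $\Lcal$ factors through a dominated map $t: F \rightarrow F'$.
\end{lemma}
\begin{proof}
By proposition \ref{proposition presentation}, the given map factors through a composite
\[
F \xrightarrow{s} X \xrightarrow{f} X'
\]
where $f$ is a compact morphism of $\Lcal$. We will factor $fs$ through a map dominated by $s$.

By lemma \ref{lemma pure}, choose a pure map $Z \rightarrow X$ with $Z$ countable through which $s$ factors. Then choose a pure map $Z' \rightarrow X'$ with $Z'$ countable through which $Z \rightarrow X \rightarrow X'$ factors. Write $Z \rightarrow Z'$ as the colimit of a map of sequences of finite spectra $F_k \rightarrow F'_k$, where $F_0 = F$ and $F_0 \rightarrow Z$ lifts $s$.

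Fix $Y$ in $\Lcal$, and consider the towers $A_k = [F_k, Y]$ and $A'_k = [F'_k, Y]$. By the Milnor sequence, an element of $\limone A'^{(0)}$ is the same as a phantom map $Z' \rightarrow \bigoplus_{j \geq 0} \Sigma Y$. By lemma \ref{lemma pure} this extends to a map $g$ on $X'$. Since $f$ is compact, $gf$ factors through a finite subsum, so its projection to $\bigoplus_{j \geq n} \Sigma Y$ is zero for some $n$. Restricting to $Z$, we see that our element maps to zero in $\limone A^{(n)}$. Lemma \ref{lemma towers} therefore gives an $l$ with the following property:
\begin{itemize}
\item[$(*)$] The image of $[F'_l, Y] \rightarrow [F, Y]$ lies in the image of $[F_m, Y] \rightarrow [F, Y]$ for all $m$.
\end{itemize}
One $l$ works for all $Y$ in $\Lcal$. Indeed, if for each $l$ there were an object $Y_l$ violating $(*)$, then $\bigoplus_l Y_l$ would violate it for every $l$. Fix such an $l$ and let $t$ be the map $F \rightarrow F' := F'_l$. Then $fs$ factors through $t$.

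Let $u: N \rightarrow F$ be a map of finite spectra with $su = 0$. We claim that $\pi_*(tu \otimes Y) = 0$ for all $Y$ in $\Lcal$. As $Z \rightarrow X$ is pure, the composite $N \rightarrow F \rightarrow F_m$ is zero for some $m$. By $(*)$ the map $[F', Y] \rightarrow [N, Y]$ is then zero for all $Y$ in $\Lcal$. In other words, $\pi_*(D(tu) \otimes Y) = 0$ for all such $Y$. The claim follows because $tu$ is the composite
\[
N \rightarrow N \otimes DF' \otimes F' \xrightarrow{\id \otimes D(tu) \otimes \id} N \otimes DN \otimes F' \rightarrow F'
\]
and $N \otimes F' \otimes Y$ belongs to $\Lcal$.

Finally, let $T$ be a pure quotient of an object $Y$ of $\Lcal$, and let $w \in \ker \pi_*(s \otimes T)$. Then $w$ comes from $\pi_*(\fib(s) \otimes T)$. Writing $\fib(s)$ as a filtered colimit of finite spectra, we find $u: N \rightarrow F$ as above such that $w$ comes from $\pi_*(N \otimes T)$. By remark \ref{remark pure} it even comes from $\pi_*(N \otimes Y)$. The claim now shows that $t \otimes T$ kills $w$.
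\end{proof}

\begin{lemma}\label{lemma acyclic cofiber}
For every $X$ in $\Lcal^{\omega_1}$ there is a map $Z \rightarrow X$ from a countable spectrum whose cofiber $T$ satisfies $Y \otimes T = 0$ for all $Y$ in $\Lcal$.
\end{lemma}
\begin{proof}
Choose a countable family $t_j: F_j \rightarrow F'_j$ representing all isomorphism classes of dominated maps. For each $j$ choose $s_j : F_j \rightarrow Y_j$ dominating $t_j$. Write $X = \colim X_n$ as in proposition \ref{proposition presentation}, so that the maps $f_n: X_n \rightarrow X$ are compact. Write also $X = \colim G_\alpha$ as a filtered colimit of finite spectra.

The map $s_j \otimes f_n : F_j \otimes X_n \rightarrow Y_j \otimes X$ is adjoint to a composite
\[
X_n \xrightarrow{f_n} X \rightarrow DF_j \otimes Y_j \otimes X = \colim_\alpha DF_j \otimes Y_j \otimes G_\alpha.
\]
Because of the factor $Y_j$, the terms of this colimit belong to $\Lcal$. By remark \ref{remark compact} there is an index $\alpha(j,n)$ such that $s_j \otimes f_n$ factors through $Y_j \otimes G_{\alpha(j,n)} \rightarrow Y_j \otimes X$. Choose a pure map $Z \rightarrow X$, with $Z$ countable, through which all the maps $G_{\alpha(j,n)} \rightarrow X$ factor. Let $T$ be its cofiber.

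By construction the composite $F_j \otimes X_n \rightarrow F_j \otimes T \rightarrow Y_j \otimes T$ is zero for all $j$ and $n$. By remark \ref{remark pure}, every element of $\pi_*(F_j \otimes T)$ comes from some $\pi_*(F_j \otimes X_n)$. Hence $\pi_*(s_j \otimes T) = 0$, and therefore $\pi_*(t_j \otimes T) = 0$, for all $j$.

Now let $Y$ be in $\Lcal$. Every element of $\pi_*(Y \otimes T)$ comes from $\pi_*(F \otimes T)$ for some map $F \rightarrow Y$ with $F$ finite. By lemma \ref{lemma dominated} this map factors through one of the $t_j$, so the element is zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem countable}]
By proposition \ref{proposition presentation} it is enough to show that every compact morphism $f: X \rightarrow X'$ with $X$ in $\Lcal^{\omega_1}$ factors through a countable spectrum. Choose a factorization
\[
\Hom(X', -) \rightarrow h \rightarrow \Hom(X, -)
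\]
of $f^*$ with $h$ continuous, and set $W = h(X')$. The identity of $X'$ gives a map $\eta: \SS \rightarrow W$, and the map $W \rightarrow \Hom(X, X')$ gives a factorization of $f$ as
\[
X \xrightarrow{\eta \otimes \id} W \otimes X \rightarrow X'.
\]
Factor $\eta$ through a pure map $W_0 \rightarrow W$ with $W_0$ countable. Then $f$ factors through $W_0 \otimes X$.

Let $Z \rightarrow X \rightarrow T$ be as in lemma \ref{lemma acyclic cofiber}. Since $h$ is continuous, $W \otimes T = h(X' \otimes T) = 0$. By remark \ref{remark pure} also $W_0 \otimes T = 0$. Thus $W_0 \otimes X \simeq W_0 \otimes Z$, which is countable.
\end{proof}


\subsection{Comparison of presentations}\label{subsection comparison}

An object of $\Lcal^{\omega_1}$ is now both a colimit of compact morphisms and a colimit of finite spectra. We show that objects of $\Lcal$ do not distinguish the two.

\begin{proposition}\label{proposition comparison}
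Let $X$ be an object of $\Lcal^{\omega_1}$. There is a cofiber sequence of sequences of countable spectra
\[
F_n \rightarrow X_n \rightarrow C_n
\]
with the following properties:
\begin{enumerate}[\normalfont \indent (1)]
\item The $F_n$ are finite, the $X_n$ belong to $\Lcal^{\omega_1}$, and the maps $X_n \rightarrow X_{n+1}$ are compact.
\item $\colim F_n = \colim X_n = X$.
\item For every $n$ there is an $m \geq n$ such that, for each $Y$ in $\Lcal$, the map of spectra $\Hom(C_m, Y) \rightarrow \Hom(C_n, Y)$ is zero.
\end{enumerate}
\end{proposition}
\begin{proof}
Proposition \ref{proposition presentation} and theorem \ref{theorem countable} provide sequences satisfying (1) and (2). We show that (3) is automatic.

Fix $Y$ in $\Lcal$. For a spectrum $W$ consider the injection
\[
\textstyle{\bigoplus}_{j \geq 0} \pi_*\Hom(W, Y) \rightarrow \pi_*\Hom(W, \textstyle{\bigoplus}_{j \geq 0} Y).
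\]
It is bijective for $W = F_n$. For $W = X_n$ the cokernels form a tower with zero transition maps, by remark \ref{remark compact}. By the five lemma in pro-abelian groups, these maps give an isomorphism of pro-objects for $W = C_n$, in each degree.

Since $\colim C_n = 0$, the Milnor sequence shows that the tower $[C_n, Y']$ has vanishing $\lim$ and $\limone$ for every spectrum $Y'$. The tower $A_n = [C_n, Y]$ therefore satisfies $\lim A = 0$ and $\limone A^{(0)} = 0$. By lemma \ref{lemma towers}, applied to the identity, $A$ is Mittag-Leffler. Its stable images form a tower of surjections with zero limit, so they vanish.

Thus for each $n$ there is an $l$ such that $[C_l, Y] \rightarrow [C_n, Y]$ is zero. Taking direct sums as in the proof of lemma \ref{lemma dominated}, we may choose $l$ independently of $Y$. For finite $G$ we have $[G, \Hom(C_l, Y)] = [C_l, DG \otimes Y]$, so the map $\Hom(C_l, Y) \rightarrow \Hom(C_n, Y)$ is phantom for every $Y$ in $\Lcal$. Repeating this with $l$ in place of $n$ and applying theorem \ref{theorem phantom} proves (3).
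\end{proof}


\section{Units and chromatic supports}\label{section unit}

We keep a dualizable localizing subcategory $\Lcal$ fixed, and write $i: \Lcal \rightarrow \Sp$ for the inclusion. In \ref{subsection unit} we use the results of section \ref{section finiteness} to show that $\Lcal$ is also a localization of $\Sp$, which proves theorem \ref{theorem main unit}. In \ref{subsection boundary} we express the unit $e$ of $\Lcal$ as the fiber of a map of $E_\infty$-rings. In \ref{subsection support} we deduce the convexity of its support.


\subsection{From subcategories to localizations}\label{subsection unit}

The dual of $i$ is the functor $r: \Sp \rightarrow \Lcal^\vee$ which sends $Z$ to $Z \otimes i(-)$. In particular $r(\SS) = i$.

\begin{theorem}\label{theorem retraction}
The composite $r \circ i: \Lcal \rightarrow \Lcal^\vee$ is an equivalence, and the right adjoint of $r$ is fully faithful.
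\end{theorem}

\begin{lemma}\label{lemma values}
Every continuous functor $N: \Lcal \rightarrow \Sp$ takes values in $\Lcal$.
\end{lemma}
\begin{proof}
It suffices to treat $N(Y)$ for $Y$ in $\Lcal^{\omega_1}$. The restriction of $N$ to $\Lcal^{\omega_1}$ is exact, so it is a filtered colimit of corepresentable functors. Explicitly,
\[
N(Y) = \colim_{(X, \xi)} \Hom(X, Y),
\]
where the colimit runs over the opposite of the category of pairs of an object $X$ of $\Lcal^{\omega_1}$ and a map $\xi: \SS \rightarrow N(X)$.

Fix such a pair and present $X$ as in proposition \ref{proposition comparison}. Since $N$ is continuous, $\xi$ lifts to some $N(X_n)$. Thus $\Hom(X, Y) \rightarrow \Hom(X_n, Y)$ is a transition map of the diagram. By part (3) of the proposition, the map $\Hom(X_m, Y) \rightarrow \Hom(X_n, Y)$ vanishes on $\Hom(C_m, Y)$ for $m$ large. It therefore factors through $\Hom(F_m, Y) = DF_m \otimes Y$, which belongs to $\Lcal$.

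It follows that in the Verdier quotient $\Sp/\Lcal$ each term of the diagram maps by zero to a later term. The diagram then defines the zero ind-object of $\Sp/\Lcal$, so its colimit there is zero. As the quotient functor is continuous with kernel $\Lcal$, we conclude that $N(Y)$ belongs to $\Lcal$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem retraction}]
The functor
\[
\id \otimes i: \Lcal^\vee \otimes \Lcal = \Fun^{\mathrm L}(\Lcal, \Lcal) \rightarrow \Fun^{\mathrm L}(\Lcal, \Sp) = \Lcal^\vee
\]
is fully faithful because $i$ is, and it is essentially surjective by lemma \ref{lemma values}. Hence its dual $\id \otimes r: \Lcal \rightarrow \Lcal \otimes \Lcal^\vee$ is also an equivalence. The composite of equivalences
\[
\Lcal \otimes \Sp \xrightarrow{\id \otimes r} \Lcal \otimes \Lcal^\vee \xrightarrow{i \otimes \id} \Sp \otimes \Lcal^\vee
\]
is $r \circ i$. This proves the first assertion.

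Let $e$ be the object of $\Lcal$ with $r(e) \simeq r(\SS)$. This means that $e \otimes Y \simeq Y$ naturally for $Y$ in $\Lcal$. Consequently $N \mapsto N(e)$ is inverse to $r \circ i$. In particular, evaluation at $e$ is a fully faithful functor $\Lcal^\vee \rightarrow \Sp$.

The right adjoint of $r$ is given by $U(N) = \Hom_{\Lcal^\vee}(i, N)$. Fix $N$ in $\Lcal^\vee$. We must show that the counit $X \otimes U(N) \rightarrow N(X)$ is an isomorphism for all $X$ in $\Lcal$. Both sides are continuous in $X$, so we may assume that $X$ is $\omega_1$-compact.

Let $\Ecal$ be the stable category of exact functors $\Lcal \rightarrow \Sp$ which preserve $\omega_1$-filtered colimits. It contains $\Lcal^\vee$ as a full stable subcategory. For each countable spectrum $Z$ it also contains the functor $Z^* = \Hom(Z, i(-))$. Set $\Phi(Z) = \Hom_\Ecal(Z^*, N)$. The evaluation $Z \otimes Z^* \rightarrow i$ induces a natural map
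\[
\theta_Z: Z \otimes U(N) \rightarrow \Phi(Z),
\]
which is an isomorphism for finite $Z$. For $Z$ in $\Lcal^{\omega_1}$, the Yoneda lemma identifies $\Phi(Z)$ with $N(Z)$ and $\theta_Z$ with the counit. If we present $X$ as in proposition \ref{proposition comparison}, then $\theta_X$ is the composite
\[
\colim \Phi(F_n) \rightarrow \colim \Phi(X_n) \rightarrow \Phi(X).
\]
The second map is an isomorphism since $N$ is continuous. The first has cofiber $\colim \Hom_\Ecal(C_n^*, N)$. It therefore suffices to show that the tower $(C_n^*)$ is zero in $\Pro(\Ecal)$.

This tower is the fiber of $(X_n^*) \rightarrow (F_n^*)$. The functors $F_n^*$ are continuous, and the transition maps of $(X_n^*)$ factor through continuous functors. Both pro-objects thus lie in the full stable subcategory $\Pro(\Lcal^\vee)$ of $\Pro(\Ecal)$, and so does $(C_n^*)$. Evaluation at $e$ is fully faithful on $\Lcal^\vee$, hence also on $\Pro(\Lcal^\vee)$. It sends $(C_n^*)$ to the tower $\Hom(C_n, e)$, which is zero in $\Pro(\Sp)$ by proposition \ref{proposition comparison}.
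\end{proof}

\begin{notation}\label{notation unit}
We call the object $e$ constructed above the unit of $\Lcal$. Since $Y \simeq e \otimes Y$ for $Y$ in $\Lcal$, we have $\Lcal = \Loc(e)$. Hence, if $\Lcal$ is generated by a family $X_\alpha$, then $\langle e \rangle = \langle \bigoplus X_\alpha \rangle$. We write $R$ for the $E_\infty$-ring $L_e\SS$. Note that $R \otimes F = L_eF$ for every finite $F$.
\end{notation}

\begin{proof}[Proof of theorem \ref{theorem main unit}]
The kernel of $r$ consists of the $e$-acyclic spectra. By theorem \ref{theorem retraction}, $r$ is therefore identified with $L_e: \Sp \rightarrow \Sp_e$, and its restriction to $\Lcal$ is an equivalence. This proves (1).

Since $r(e) \simeq r(\SS)$ we have $L_e e \simeq R$. So there are maps $\SS \rightarrow R \leftarrow e$ whose cofibers $R/\SS$ and $R/e$ are $e$-acyclic. If $X$ belongs to $\Lcal$ then $\langle X \rangle \leq \langle e \rangle$. If $\langle X \rangle \leq \langle e \rangle$ then $X$ is acyclic for $R/\SS \oplus R/e$. If $X$ is acyclic for $R/\SS \oplus R/e$, then $X \simeq X \otimes R \simeq X \otimes e$ belongs to $\Lcal$. The three conditions are thus equivalent, which proves (2).

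By (2) the assignment in (3) is injective. Let $L: \Sp \rightarrow \Ccal$ be the localization functor onto a dualizable Bousfield localization. Its dual $\Ccal^\vee \rightarrow \Sp$ is given by precomposition with $L$, so it is fully faithful. Its image is then a dualizable localizing subcategory, for which $r$ is identified with $L$. Hence the kernel of $L$ consists of the spectra acyclic for the unit $e$ of this subcategory, and $\Ccal = \Sp_e$.
\end{proof}


\subsection{The boundary ring}\label{subsection boundary}

The cofiber $R/e$ which appeared in the last proof carries a multiplication.

\begin{proposition}\label{proposition boundary}
There is a cofiber sequence $e \rightarrow R \rightarrow \Rbar$ in which $\Rbar$ is an idempotent $E_\infty$-algebra over $R$ and $e \otimes \Rbar = 0$. An $R$-module is $e$-acyclic if and only if it is an $\Rbar$-module.
\end{proposition}
\begin{proof}
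Extend $e \rightarrow R$ to an $R$-linear map $e \otimes R \rightarrow R$, and let $\Rbar$ be its cofiber. Since $e \rightarrow e \otimes R$ is an isomorphism, $\Rbar \simeq R/e$ is $e$-acyclic. Every $R$-module $M$ sits in a cofiber sequence
\[
e \otimes M \rightarrow M \rightarrow \Rbar \otimes_R M.
\]
Taking $M = \Rbar$ shows that $R \rightarrow \Rbar$ is an idempotent object of $\Mod_R$. By \cite[propositions~4.8.2.9 and 4.8.2.10]{HA} it is an $E_\infty$-algebra, whose modules are those $M$ for which the second map is an isomorphism.
\end{proof}

This gives a criterion for dualizability which applies to every homology theory.

\begin{proposition}\label{proposition products}
Let $E$ be a spectrum. Then $\Sp_E$ is dualizable if and only if the $E$-acyclic $L_E\SS$-modules are closed under products.
\end{proposition}
\begin{proof}
Necessity follows from theorem \ref{theorem main unit} and proposition \ref{proposition boundary}. For the converse, note that $L_E\SS$ is the unit of $\Sp_E$. So $L_E$ exhibits $\Sp_E$ as the quotient of $\Mod_{L_E\SS}$ by the presentable subcategory $\Ncal$ of $E$-acyclic modules. If $\Ncal$ is closed under products then its inclusion has a left adjoint $\lambda$. The continuous functor $M \mapsto \fib(M \rightarrow \lambda M)$ kills $\Ncal$, and it descends to a section $\Sp_E \rightarrow \Mod_{L_E\SS}$ of $L_E$. Thus $\Sp_E$ is a retract of a compactly generated category.
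\end{proof}


\subsection{Convexity of supports}\label{subsection support}

For a prime $p$ and $0 \leq n \leq \infty$ let $K(p,n)$ be Morava K-theory, where $K(p,0) = H\QQ$ and $K(p,\infty) = H\FF_p$.

\begin{definition}
The support of a spectrum $X$ at $p$ is the set
\[
\supp_p(X) = \{ n \in \NN \cup \{\infty\} : K(p,n) \otimes X \neq 0 \}.
\]
We say that $X$ is multiplicative if it is Bousfield equivalent to a direct sum of ring spectra.
\end{definition}

By the K\"unneth theorem, $\supp_p(X \otimes Y) = \supp_p(X) \cap \supp_p(Y)$. In particular, $n \in \supp_p(E)$ implies $\langle K(p,n) \rangle \leq \langle E \rangle$. Multiplicative spectra are closed under sums and tensor products. They include all finite spectra, since $\langle F \rangle = \langle F \otimes DF \rangle$. We will use the following known results.

\begin{theorem}\label{theorem chromatic}
Let $p$ be a prime.
\begin{enumerate}[\normalfont \indent (1)]
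\item \textup{(\cite[theorem~3]{HopkinsSmith})} A ring spectrum whose support at every prime is empty is zero. Hence the same holds for multiplicative spectra.
\item \textup{(\cite{Mitchell, Ravenel})} For each $1 \leq n < \infty$ there is a finite $p$-torsion spectrum $F(p,n)$ with support $[n, \infty]$ at $p$. Every nonzero finite $p$-torsion spectrum has support of this form at $p$, and empty support at the other primes.
\item \textup{(\cite{Hahn}, and \cite{MNN} for $n = 0$)} If an $E_\infty$-ring is $K(p,n)$-acyclic for some $0 \leq n < \infty$, then it is $K(p,n+1)$-acyclic.
\item \textup{(\cite{Bousfield}, \cite[section~4]{Ravenel})} Finite $p$-torsion spectra are $H\FF_p$-local, and $\SS_{(p)}$ is local for $\bigoplus_{0 \leq n < \infty} K(p,n)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{remark large heights}
If $A$ is a ring spectrum and $\infty \notin \supp_p(A)$, then $\supp_p(A)$ is finite. Indeed, the unit of $A$ factors through a map $\SS \rightarrow G$, with $G$ finite, which is zero on mod $p$ homology. By the Atiyah--Hirzebruch spectral sequence this map is zero on $K(p,n)$-homology for all large $n$.
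\end{remark}

\begin{remark}\label{remark disjoint}
Proposition \ref{proposition boundary} shows that $\supp_p(R)$ is the disjoint union of $\supp_p(e)$ and $\supp_p(\Rbar)$.
\end{remark}

Hahn's theorem says nothing about the height $\infty$, which we treat separately.

\begin{proposition}\label{proposition infinite height}
For each prime $p$ the following conditions are equivalent:
\begin{enumerate}[\normalfont \indent (a)]
\item $\infty \in \supp_p(e)$.
\item $\Lcal$ contains a nonzero finite $p$-torsion spectrum.
\item $\supp_p(e)$ contains all sufficiently large integers.
\item Some nonzero finite $p$-torsion spectrum is $e$-local.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a). By remarks \ref{remark large heights} and \ref{remark disjoint}, $\supp_p(\Rbar)$ is a finite set of integers. Hence $\Rbar \otimes F = 0$ for $F = F(p,n)$ with $n$ large, by theorem \ref{theorem chromatic}(1). The spectrum $F$ is $H\FF_p$-local, so it is $e$-local. Thus $F \simeq R \otimes F \simeq e \otimes F$ belongs to $\Lcal$, which gives (b).

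Condition (b) implies (c), since the support of any object of $\Lcal$ is contained in that of $e$.

Assume (c), and let $F = F(p,m)$, where $m \geq 1$ and $\supp_p(e)$ contains all integers $n \geq m$. If $T$ is $e$-acyclic, then $T \otimes DF$ is $K(p,n)$-acyclic for every finite $n$. By theorem \ref{theorem chromatic}(4),
\[
\Hom(T, F) = \Hom(T \otimes DF, \SS_{(p)}) = 0.
\]
So $F$ is $e$-local, which gives (d).

Finally, let $F$ be as in (d). Then $e \otimes F \rightarrow R \otimes F = F$ is an $e$-equivalence whose target is not $e$-acyclic, so it is a nonzero map. Since $F$ is $H\FF_p$-local, $e \otimes F$ cannot be $H\FF_p$-acyclic. This gives (a).
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem main convex}]
By theorem \ref{theorem main unit} we may assume that $E = e$ is the unit of $\Lcal$. By theorem \ref{theorem chromatic}(3), the sets $\supp_p(R) \cap \NN$ and $\supp_p(\Rbar) \cap \NN$ are initial segments of $\NN$. Their difference $\supp_p(e) \cap \NN$ is therefore an interval, possibly empty or unbounded. By proposition \ref{proposition infinite height}, it is unbounded exactly when $\infty \in \supp_p(e)$.
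\end{proof}


\section{Proofs of the main results}\label{section proofs}

Theorems \ref{theorem main unit} and \ref{theorem main convex} were proved in section \ref{section unit}, and we now derive the other results of the introduction. Subsection \ref{subsection compact generation} contains the classification of the compactly generated subcategories and localizations. Subsection \ref{subsection objects} treats compact objects. In \ref{subsection non dualizability} we prove theorem \ref{theorem main dualizable} and discuss examples.


\subsection{Compact generation}\label{subsection compact generation}

The smashing localization in theorem \ref{theorem main} is produced by the following result.

\begin{theorem}\label{theorem multiplicative}
Let $\Lcal$ be a dualizable localizing subcategory of $\Sp$, with unit $e$. The following conditions are equivalent:
\begin{enumerate}[\normalfont \indent (a)]
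\item $\Lcal$ is compactly generated.
\item $e$ is multiplicative.
\item There are a smashing localization $B \otimes -$ and a set $\Fcal$ of finite spectra such that $\Lcal$ is generated by the spectra $B \otimes F$ with $F \in \Fcal$.
\end{enumerate}
When they hold, $B$ and $\Fcal$ may be chosen so that each $B \otimes F$ is $e$-local.
\end{theorem}

\begin{lemma}\label{lemma boundary finite}
Suppose that $e$ is multiplicative, and let $n \in \supp_p(e)$. Then there is a finite spectrum $F$ with $\Rbar \otimes F = 0$ and $n \in \supp_p(F)$.
\end{lemma}
\begin{proof}
We first check that $\infty \notin \supp_q(\Rbar)$ for every prime $q$. If $\infty \in \supp_q(e)$, this follows from remark \ref{remark disjoint}. Otherwise $\supp_q(e)$ is a finite set of integers, by theorem \ref{theorem main convex}. For $k$ large the multiplicative spectrum $e \otimes F(q,k)$ then has empty support at every prime, so it vanishes. Hence $R \otimes F(q,k) = L_e F(q,k) = 0$, and $\infty$ does not even belong to $\supp_q(R)$.

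Let $m$ be the least element of $\supp_p(e)$, which is finite by theorem \ref{theorem main convex}. Then $m \notin \supp_p(\Rbar)$. If $m \geq 1$, Hahn's theorem and the previous paragraph show that $\supp_p(\Rbar)$ is disjoint from $[m, \infty]$. By theorem \ref{theorem chromatic}(1) we may take $F = F(p,m)$. If $m = 0$, then $\Rbar$ is rationally trivial, and the same reasoning shows that its support is empty at every prime. So $\Rbar = 0$ and we may take $F = \SS$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem multiplicative}]
Let $X$ be a compact object of $\Lcal$ and let $A = \Hom(X,X)$. For every spectrum $T$ we have $A \otimes T = \Hom(X, X \otimes T)$, so $\langle A \rangle \leq \langle X \rangle$. The opposite inequality holds because $X$ is an $A$-module. Thus $X$ is multiplicative, and (a) implies (b). Condition (c) implies (a), since the $B \otimes F$ are compact in the image of $B \otimes -$, which is a localizing subcategory containing $\Lcal$.

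Assume (b). Let $\Fcal$ be a set of representatives for the finite spectra $F$ with $\Rbar \otimes F = 0$. Finite localization away from $\Fcal$ \cite{Miller} gives a cofiber sequence
\[
\Gamma \rightarrow \SS \rightarrow \Lambda.
\]
Here $\Gamma$ lies in the localizing subcategory generated by $\Fcal$, and $\Lambda$ is a ring spectrum with $\Lambda \otimes F = 0$ for all $F \in \Fcal$. In particular $\Gamma \otimes \Lambda = 0$ and $\Gamma \otimes \Rbar = 0$. By lemma \ref{lemma boundary finite} the supports of $e$ and $\Lambda$ are disjoint at every prime. Since $e \otimes \Lambda$ is multiplicative, it vanishes. We conclude that
\[
e \simeq \Gamma \otimes e \simeq \Gamma \otimes R.
\]

Set $C = \Gamma \otimes \fib(\SS \rightarrow R)$, and let $B$ be the cofiber of the composite $C \rightarrow \Gamma \rightarrow \SS$. The cofiber of $C \rightarrow \Gamma$ is $\Gamma \otimes R \simeq e$, so there is a cofiber sequence
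\[
e \rightarrow B \rightarrow \Lambda.
\]
The first tensor factor of $C$ is $\Lambda$-acyclic and the second is $e$-acyclic. Hence $C \otimes B = 0$, which means that $B \otimes -$ is a smashing localization.

For $F \in \Fcal$ we have $B \otimes F \simeq e \otimes F \simeq R \otimes F$. This spectrum therefore belongs to $\Lcal$ and is $e$-local. Finally, $e \simeq e \otimes \Gamma$ lies in the localizing subcategory generated by the $e \otimes F$, so these objects generate $\Lcal$.
\end{proof}

\begin{proof}[Proof of theorems \ref{theorem main} and \ref{theorem main localizations}]
Let $L$ be a smashing localization. The spectra $LF_\alpha$ are compact in the image of $L$, so they generate a compactly generated localizing subcategory. Conversely, a compactly generated localizing subcategory is dualizable, so theorem \ref{theorem multiplicative} applies to it. This proves theorem \ref{theorem main}.

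By theorem \ref{theorem main unit}, the compactly generated Bousfield localizations are exactly the categories $\Sp_e$, where $e$ is the unit of a compactly generated localizing subcategory. If that subcategory is generated by the $LF_\alpha$, then $\langle e \rangle = \langle \bigoplus LF_\alpha \rangle$. This proves theorem \ref{theorem main localizations}.
\end{proof}


\subsection{Compact objects}\label{subsection objects}

To study a single compact object we place it in a compactly generated category, to which the classification applies.

\begin{lemma}\label{lemma compact in localization}
Let $X$ be a compact object of a Bousfield localization $\Ccal$ of $\Sp$. Then $X$ is a compact object of a compactly generated Bousfield localization $\Ccal' \subseteq \Ccal$.
\end{lemma}
\begin{proof}
Let $A$ be the endomorphism $E_1$-ring of $X$, and let $g = \Hom(X, -)$, regarded as a functor from $\Ccal$ to right $A$-modules. Since $X$ is compact, $g$ is continuous and has a fully faithful left adjoint. Its right adjoint is then also fully faithful, and its image $\Ccal'$ is the right orthogonal of $\ker(g)$ in $\Ccal$. Thus $\Ccal'$ is a Bousfield localization of $\Sp$, and $g$ identifies it with the category of right $A$-modules. As $g(X) = A$, it only remains to check that $X$ belongs to $\Ccal'$.

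Let $L: \Sp \rightarrow \Ccal$ be the localization functor. For $Z$ in $\Ccal$, the functor $W \mapsto \Hom(X, L(W \otimes Z))$ is a continuous endofunctor of $\Sp$, so it agrees with $W \mapsto W \otimes \Hom(X,Z)$. Applying this both to $Z$ and to $X$ gives
\[
Z \otimes A \simeq \Hom(X, L(X \otimes Z)) \simeq X \otimes \Hom(X,Z).
\]
So every $Z$ in $\ker(g)$ is $A$-acyclic. Since $X$ is an $A$-module it is $A$-local, and $\Hom(Z, X) = 0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem main objects}]
Condition (3) says that $X$ is compact in the image of a smashing localization, so it implies (1) and (2).

If (1) holds, then $X$ is a compact generator of $\Loc(X)$. By theorem \ref{theorem main} this category also has compact generators of the form $LF_\alpha$. So $X$ lies in the thick subcategory that they generate, and is compact in the image of $L$.

If (2) holds, then by lemma \ref{lemma compact in localization} and theorem \ref{theorem main unit} the spectrum $X$ is compact in $\Sp_e$, where $e$ is the unit of a compactly generated localizing subcategory $\Lcal$. Choose $B$ and $\Fcal$ as in the last assertion of theorem \ref{theorem multiplicative}. The equivalence $L_e: \Lcal \rightarrow \Sp_e$ fixes the compact generators $B \otimes F$. So $X$ lies in the thick subcategory that they generate, and (3) follows as before.
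\end{proof}


\subsection{Dualizability and its failure}\label{subsection non dualizability}

We finish by proving the explicit criteria for dualizability and applying them to examples.

\begin{proof}[Proof of theorem \ref{theorem main dualizable}]
If $\Sp_E$ is dualizable, then by theorem \ref{theorem main unit} it is equivalent to a localizing subcategory $\Lcal$ whose unit satisfies $\langle e \rangle = \langle E \rangle$. Part (a) is therefore a consequence of theorem \ref{theorem multiplicative}.

For (b), suppose first that $\langle E \rangle = \langle C \rangle$, where $C$ is the fiber of $\SS_{(p)} \rightarrow L\SS_{(p)}$ and $L$ is smashing. The functor $C \otimes -$ retracts $\Sp$ onto $\Loc(C)$. So $\Loc(C)$ is dualizable, and it is equivalent to $\Sp_E$ by theorem \ref{theorem main unit}.

Conversely, suppose that $\Sp_E$ is dualizable. Since $E$ is $p$-local, so are $e$, $R$ and $\Rbar$. If $F$ is a nonzero finite $p$-local spectrum which is $E$-local, then $F/p$ satisfies condition (d) of proposition \ref{proposition infinite height}. By theorem \ref{theorem main convex} we get $\supp_p(e) = [m, \infty]$ for some finite $m$.

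If $m = 0$, then $\Rbar$ has empty support at every prime, so $\Rbar = 0$. Also $\SS_{(p)}$ is $e$-local, by theorem \ref{theorem chromatic}(4). Thus $e = R = \SS_{(p)}$, and we take $L = 0$.

If $m \geq 1$, then $e$ is rationally trivial. The spectrum $\SS/p$ is $e$-local, so the cofiber of $\SS_{(p)} \rightarrow R$ is rational. Hence $e \rightarrow R$ lifts to a map $e \rightarrow \SS_{(p)}$, which is an $e$-equivalence. Its cofiber $B$ is $p$-local and satisfies $e \otimes B = 0$. So $L = B \otimes -$ is a smashing localization, and $e$ is the fiber of $\SS_{(p)} \rightarrow L\SS_{(p)}$.
\end{proof}

Let $I$ be the Brown--Comenetz dual of $\SS_{(p)}$. We recall that $MU \otimes I = 0$ and $I \otimes I = 0$, that $\SS/p$ is $I$-local, and that $I \otimes F \neq 0$ for every nonzero finite $p$-torsion spectrum $F$; see \cite[section~7]{HoveyPalmieri} and \cite[appendix~B]{HoveyStrickland}.

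\begin{corollary}\label{corollary not dualizable}
Let $E$ be a spectrum such that $\SS/p$ is $E$-local and $E \otimes I = 0$. Then none of $\Sp_E$, $\Loc(E)$ and the category of $E$-acyclic spectra is dualizable. This applies when $E$ is any of
\[
H\FF_p, \quad H\ZZ, \quad ku, \quad MU, \quad BP, \quad \textstyle{\bigoplus}_{n < \infty} K(p,n), \quad I.
\]
\end{corollary}
\begin{proof}
If $\Sp_E$ or $\Loc(E)$ is dualizable, then $\langle E \rangle = \langle e \rangle$ for the unit $e$ of a dualizable localizing subcategory. By proposition \ref{proposition infinite height} that subcategory contains a nonzero finite $p$-torsion spectrum $F$. Then $\langle F \rangle \leq \langle E \rangle$ forces $F \otimes I = 0$, a contradiction.

Suppose now that the category of $E$-acyclic spectra is dualizable, with unit $e$. It contains $I$, so $\SS/p$ is $e$-local. By proposition \ref{proposition infinite height} some nonzero finite $p$-torsion spectrum is $E$-acyclic. But such a spectrum lies in the thick subcategory generated by $\SS/p$, so it is also $E$-local, a contradiction.

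The listed spectra other than $I$ are homotopy $MU$-modules, so they are $I$-acyclic. For each of them $\SS/p$ is local by theorem \ref{theorem chromatic}(4).
\end{proof}

\begin{corollary}\label{corollary morava}
Let $J$ be a nonempty subset of $\NN \cup \{\infty\}$ and let $E = \bigoplus_{n \in J} K(p,n)$. Then $\Sp_E$ is dualizable if and only if $J = [m,n]$ with $m \leq n < \infty$.
\end{corollary}
\begin{proof}
For such $J$ the category $\Sp_E$ is compactly generated \cite{HoveyStrickland, Heard}. By theorem \ref{theorem main convex} it only remains to exclude $J = [m, \infty]$. In that case proposition \ref{proposition infinite height} would give a nonzero finite $p$-torsion $F$ with $\langle F \rangle \leq \langle E \rangle$. This is impossible because $E \otimes I = 0$.
\end{proof}

The hypothesis on $E$ in theorem \ref{theorem main dualizable}(a) cannot be dropped:

\begin{example}\label{example telescope}
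Work $p$-locally and let $n \geq 2$. Let $L_n$ be the localization at $K(p,0) \oplus \dots \oplus K(p,n)$, which is smashing \cite[theorem~7.5.6]{RavenelBook}. Let $L_n^f$ be the finite localization away from $F(p,n+1)$. By \cite{BHLS} the fiber $e$ of $L_n^f\SS \rightarrow L_n\SS$ is nonzero. The functor $e \otimes -$ retracts $\Sp$ onto the category $\Lcal$ of $L_n^f$-local spectra killed by $L_n$, so $\Lcal \simeq \Sp_e$ is dualizable. On the other hand, every object of $\Lcal$ has empty support. Compact objects are multiplicative, as we saw in the proof of theorem \ref{theorem multiplicative}, so $\Lcal$ has no nonzero compact object.
\end{example}


\end{document}
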